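\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\si}{\operatorname{si}}

\begin{document}
\title{Sharp convergence rates in almost-periodic homogenization of higher-order elliptic systems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the convergence rate in $H^{m-1}$ for $2m$-order elliptic systems with almost-periodic coefficients in bounded Lipschitz domains. If the modulus of almost-periodicity is $O(\omega)$ and the homogenized operator is symmetric, the rate is $\e\int_0^{1/\e}\omega$, and it is attained for every $\omega$. Thus a decay $L^{-\theta}$ gives the rate $O(\e)$ as soon as $\theta>1$, where Xu and Niu required $\theta>m$. The homogenized solution need not belong to $H^{m+1}$. For periodic second-order systems this removes the logarithm from an estimate of Kenig, Lin and Shen. We also show that symmetry cannot be dropped: the $O(\e)$ rate fails by a power of $\e$ for an analytic periodic system with linear boundary data.
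\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. We study the Dirichlet problem
\begin{equation}\label{DP}
\cL_\e u_\e=f\ \text{ in }\Omega,\qquad Tr(D^\gamma u_\e)=g_\gamma\ \text{ on }\partial\Omega\ \text{ for }|\gamma|\le m-1,
\end{equation}
for $u_\e:\Omega\to\R^n$, where
$$\cL_\e=(-1)^m\Div\big(A(x/\e)\nabla^m\big),\qquad \nabla^mu=(D^\alpha u)_{|\alpha|=m},\qquad \Div F=\sum_{|\alpha|=m}D^\alpha F^\alpha .$$
The matrix $A=(A^{\alpha\beta}_{ij})$ is real and measurable, and for some $\mu>0$,
\begin{equation}\label{ell}
\|A\|_\infty\le1/\mu,\qquad \int_{\R^d}A\nabla^m\phi\cdot\nabla^m\phi\ge\mu\int_{\R^d}|\nabla^m\phi|^2\quad\text{for }\phi\in C_c^\infty(\R^d;\R^n).
\end{equation}
We assume that $A\in APW^2$, that is, $A$ is almost-periodic (a.p.) in the sense of H.~Weyl. The array $\dot g=\{g_\gamma\}$ lies in the Whitney--Sobolev space $W\!A^{m,2}(\partial\Omega)$, the completion of the arrays of traces of smooth functions in the norm $\sum_\gamma\|g_\gamma\|_{L^2(\partial\Omega)}+\sum_{|\gamma|=m-1}\|\nabla_{tan}g_\gamma\|_{L^2(\partial\Omega)}$. As $\e\to0$, $u_\e$ converges weakly in $H^m$ to the solution $u_0$ of \eqref{DP} for a constant coefficient operator $\cL_0=(-1)^m\Div(\widehat A\nabla^m)$; see \cite[Section 2]{XN}. Our aim is to find the exact rate of this convergence in $H^{m-1}(\Omega)$.

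For $m=1$, quantitative a.p.\ homogenization was begun by Kozlov \cite{Ko} and developed by Shen \cite{Sh15}. Armstrong, Gloria and Kuusi \cite{AGK} introduced moduli built from $k$-th order differences of $A$. Shen and Zhuge \cite{SZ} adapted them to $APW^2$, obtaining the quantity $\rho_k$ of \eqref{rho} below. They proved the $O(\e)$ rate in $C^{1,1}$ domains when $u_0\in H^2$ and
\begin{equation}\label{theta}
\rho_k(L,L)\le CL^{-\theta}\quad\text{for }L\ge1
\end{equation}
with $\theta>1$. Recently Niu, Wang, Xu and Zhuge \cite{NWXZ} found the optimal growth of correctors for second-order quasiperiodic equations, using Littlewood--Paley decompositions on a torus. For general $m$, the periodic case was treated by Niu, Shen and Xu \cite{NSX}. The closest work to ours is that of Xu and Niu \cite[Theorem 1.3]{XN}, who proved
\begin{equation}\label{old}
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le C\e\|u_0\|_{H^{m+1}(\Omega)}
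\end{equation}
under three hypotheses: \eqref{theta} holds with $\theta>m$; $u_0\in H^{m+1}(\Omega)$; and $A=A^*$ if $n\ge2$.

In a Lipschitz domain the second hypothesis may fail even for smooth data. Without it, the best rates known to us for periodic symmetric second-order systems are $O(\e|\ln\e|^{1/2+\sigma})$, due to Kenig, Lin and Shen \cite{KLS}, and $O(\e|\ln\e|)$ for measurable coefficients, due to Q.~Xu \cite{Xu}. Zhuge \cite{Zh} records the optimal rate as an open problem, and for a.p.\ coefficients obtains the square root of the rate in smooth domains.

We settle the role of all three hypotheses. A \emph{modulus} is a nonincreasing function $\omega:[0,\infty)\to(0,1]$ with $\omega=1$ on $[0,1]$ and $\omega(\infty)=0$. Put
$$\delta=\delta(\e)=\e\int_0^{1/\e}\omega(t)\,dt .$$
Given $k\ge1$, every $A\in APW^2$ satisfies, for some modulus,
\begin{equation}\label{hyp}
\rho_k(L,L)\le C_0\,\omega(L)\quad\text{for }L\ge1.
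\end{equation}
We call $\cL_0$ \emph{symmetric} if its symbol $\sum\widehat A^{\alpha\beta}\xi^{\alpha+\beta}$ is a symmetric matrix for each $\xi$. This holds if $n=1$ or $A=A^*$.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded Lipschitz domain. Suppose that $A\in APW^2$ satisfies \eqref{ell} and \eqref{hyp} for some $k\ge1$, and that $\cL_0$ is symmetric. Then for $0<\e<1$,
\begin{equation}\label{main}
\|u_\e-u_0\|_{H^{m-1}(\Omega)}\le C\,\delta(\e)\big\{\|f\|_{H^{-m+1}(\Omega)}+\|\dot g\|_{W\!A^{m,2}(\partial\Omega)}\big\},
\end{equation}
where $C$ depends only on $A,k,C_0$ and $\Omega$.
\end{theorem}

The quantity in braces is at most $C\|u_0\|_{H^{m+1}(\Omega)}$. The rate is $O(\e)$ whenever $\int_0^\infty\omega<\infty$, in particular for periodic $A$. Under \eqref{theta} it is, for every $m$,
$$\e\ \text{ if }\theta>1,\qquad \e\ln(2/\e)\ \text{ if }\theta=1,\qquad \e^\theta\ \text{ if }0<\theta<1.$$
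None of these bounds can be improved.

\begin{theorem}\label{T2}
Let $m\ge1$, $n=1$, $\Omega=(0,1)^d$, and let $\omega$ be any modulus. There are a symmetric $A\in APW^2$, satisfying \eqref{ell} and \eqref{hyp} for every $k$, and data with $u_0\in H^{m+1}(\Omega)$, such that $\|u_\e-u_0\|_{H^{m-1}(\Omega)}\ge c\,\delta(\e)$ for all small $\e$.
\end{theorem}

In $C^{m,1}$ domains symmetry is unnecessary for \eqref{old} (Remark \ref{R}). In Lipschitz domains it cannot be omitted.

\begin{theorem}\label{T3}
Let $m=1$ and $n=2$. There are a real-analytic periodic $A$ satisfying \eqref{ell}, a bounded Lipschitz domain $\Omega\subset\R^d$, a linear function $u_0$ and $\kappa>0$ with the following property. If $\cL_\e u_\e=0$ in $\Omega$ and $u_\e=u_0$ on $\partial\Omega$, then
$$\limsup_{\e\to0}\e^{\kappa-1}\|u_\e-u_0\|_{L^2(\Omega)}=\infty .$$
\end{theorem}

We do not determine the best exponent for non-symmetric systems, and we give the counterexample only for $m=1$.

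The paper is organized as follows. Section \ref{S2} contains a version of the ergodic argument of \cite{AGK} that loses no logarithm. In Sections \ref{S3} and \ref{S4} we use it to split the approximate correctors and their duals into dyadic pieces. When $\theta\le m$ the correctors themselves may be unbounded, so in Section \ref{S6} we pair each piece with $\nabla^mu_0$ smoothed at the scale of that piece. The duality method of Suslina \cite{Su} then leads to a bilinear form with two estimates: one spends a derivative on $u_0$, the other on the dual solution. Combining them as in a paraproduct leaves only a boundary term. This term is controlled by a variant of Dahlberg's bilinear estimate \cite{Da} (see also \cite{Ho}), proved in Section \ref{S5}. Theorem \ref{T2} is proved in Section \ref{S7}. Theorem \ref{T3} is derived in Section \ref{S8} from a conformal welding example of Bishop \cite{Bi}.

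Throughout, $C$ and $c$ are positive constants independent of $\e$ and $T$, and component indices are suppressed. We write $d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Omega_s=\{x\in\Omega:d_\Omega(x)<s\}$. In Sections \ref{S2}--\ref{S4}, sums over $r,s,t$ run over the dyadic numbers $1,2,4,\dots$. Results of \cite{XN} are numbered as in the arXiv version.

\section{Almost-periodic functions and an ergodic lemma}\label{S2}

Let $\|f\|_{S^p_R}=\sup_x(\fint_{B(x,R)}|f|^p)^{1/p}$. Then $\|f\|_{S^p_R}\le C\|f\|_{S^p_r}$ for $R\ge r$. The class $APW^2$ is the closure of the trigonometric polynomials in the seminorm $\limsup_{R\to\infty}\|\cdot\|_{S^2_R}$. Each of its elements has a mean value $\langle f\rangle$.

Put $\Delta_{yz}f=f(\cdot+y)-f(\cdot+z)$. For a family $P=\{(y_i,z_i)\}$ of at most $k$ pairs, let $\Delta_P=\prod_i\Delta_{y_iz_i}$ and
$$\pi_P(R)=\sum\|\Delta_{Q_1}A\|_{S^p_R}\cdots\|\Delta_{Q_l}A\|_{S^p_R},\qquad\pi_\emptyset=1.$$
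The sum is over the partitions $P=Q_1\cup\dots\cup Q_l$. Here $k/p=1/2-1/q^+$, where $q^+>2$ is the Meyers exponent of \cite[Lemma 3.3]{XN}. For $|P|=k$ we abbreviate $\si_L=\sup_{y_1}\inf_{|z_1|\le L}\cdots\sup_{y_k}\inf_{|z_k|\le L}$. As in \cite{SZ,XN},
\begin{equation}\label{rho}
\rho_k(L,R)=\si_L\,\pi_P(R).
\end{equation}
Thus \eqref{hyp} gives $\rho_k(t,R)\le C\omega(t)$ for $R\ge t\ge1$.

A bounded function $g$ with spectrum in $B(0,c_0/t)$ is reproduced by convolution with a fixed Schwartz function dilated by $t/c_0$. We may therefore fix $c_0=c_0(d)$ so that every such $g$ satisfies
\begin{equation}\label{bern}
t\|\nabla g\|_{S^2_R}\le\tfrac12\|g\|_{S^2_R}\quad(R>0),\qquad \|g\|_\infty\le C\|g\|_{S^2_t}.
\end{equation}
Let $\widehat\Phi\in C_c^\infty(B(0,c_0))$ be real, even and equal to $1$ near $0$. We denote by $\Phi_t$ the Fourier multiplier $\widehat\Phi(t\xi)$.

\begin{lemma}\label{mult}
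Let $\mathfrak m(\xi)$ be smooth for $\xi\neq0$ and homogeneous of degree $-l\le0$. Then
\begin{align*}
\|\mathfrak m(D)(I-\Phi_t)f\|_{S^2_R}&\le Ct^l\|f\|_{S^2_R}&&(R\ge t),\\
\|\mathfrak m(D)(\Phi_t-\Phi_{2t})f\|_{S^2_R}&\le Ct^l\|(\Phi_t-\Phi_{2t})f\|_{S^2_R}&&(R>0).
\end{align*}
Consequently, for dyadic $s$ and $R\ge1$,
\begin{equation}\label{mult3}
\|\mathfrak m(D)(I-\Phi_s)f\|_{S^2_R}\le C\|f\|_{S^2_R}+C\sum_{r\le s}r^l\|\Phi_rf\|_{S^2_R}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling let $t=1$. The symbol $\mathfrak m(1-\widehat\Phi)$ is bounded, and its kernel decays rapidly away from $0$. The operator is thus the sum of an $L^2$-bounded operator with kernel supported in $B(0,1)$ and a convolution with an $L^1$ function. This gives the first estimate. For the second, $\mathfrak m$ agrees with a $C_c^\infty$ symbol on the relevant annulus. Telescoping gives \eqref{mult3}.
\end{proof}

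\begin{lemma}\label{erg}
If $f\in APW^2$, then $\|\Phi_tf-\langle f\rangle\|_{S^2_R}\le C\si_t\|\Delta_Pf\|_{S^2_R}$ for all $t,R>0$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_{S^2_R}$. Let $g$ be bounded, with mean zero and spectrum in $B(0,c_0/t)$. Averaging $g(\cdot+y)-g$ over $y$ in large balls, and then using \eqref{bern}, we get
$$\|g\|\le\sup_y\|g(\cdot+y)-g\|\le\sup_y\inf_{|z|\le t}\|\Delta_{yz}g\|+t\|\nabla g\|\le\sup_y\inf_{|z|\le t}\|\Delta_{yz}g\|+\tfrac12\|g\|.$$
The function $\Delta_{yz}g$ has the same three properties as $g$. By iteration, $\|g\|\le2^k\si_t\|\Delta_Pg\|$. Take $g=\Phi_tf-\langle f\rangle$ and note that $\Phi_t$ has an $L^1$ kernel.
\end{proof}

\section{Estimates of approximate correctors}\label{S3}

We use the following results from \cite[Proposition 4.1, Lemma 4.1, Theorem 5.2]{XN}. For $T\ge1$ and $F,G\in L^2_{\rm loc,unif}$, the system
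$$\cL_1u+T^{-2m}u=\Div F+T^{-m}G\quad\text{in }\R^d$$
has a unique solution with $u,\dots,\nabla^mu\in L^2_{\rm loc,unif}$. For $R\ge1$, $2\le q\le q^+$ and $0<\sigma<1$,
\begin{equation}\label{res}
\|\nabla^mu\|_{S^q_R}+T^{-m}\|u\|_{S^2_R}\le C_\sigma(1+T/R)^\sigma\big\{\|F\|_{S^q_R}+\|G\|_{S^q_R}\big\}.
\end{equation}
The same estimate holds for translates of $A$. The approximate corrector $\chi_T$ is the solution with $F=(-1)^{m+1}A$ and $G=0$. Put
$$\psi_T=\nabla^m\chi_T,\qquad \widehat A_T=\langle A(I+\psi_T)\rangle,\qquad B_T=A(I+\psi_T)-\widehat A .$$
By \cite[Section 4]{XN}, $\chi_T$ and $\psi_T$ belong to $APW^2$ and have mean zero, and $\widehat A_T\to\widehat A$ as $T\to\infty$. We also let $\Lambda=\Div\nabla^m$, whose symbol vanishes only at $0$.

\begin{lemma}
For $s\ge1$ and $1\le t\le R$,
\begin{equation}\label{avg}
\|\Phi_t\psi_s\|_{S^2_R}+\|\Phi_t(A(I+\psi_s))-\widehat A_s\|_{S^2_R}+s^{-m}\|\Phi_t\chi_s\|_{S^2_R}\le C(1+s/R)^{1/2}\omega(t).
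\end{equation}
When $R=t$, the norms on the left may be replaced by $L^\infty$ norms.
\end{lemma}
\begin{proof}
We follow \cite[Lemma 7.1]{XN}. Let $1/q_j=1/q^++j/p$, so that $q_k=2$. We claim that for $|P|=j\le k$ and every $\sigma>0$,
$$\|\Delta_P\psi_s\|_{S^{q_j}_R}+s^{-m}\|\Delta_P\chi_s\|_{S^2_R}\le C_\sigma(1+s/R)^\sigma\pi_P(R).$$
For $j=0$ this is \eqref{res}. For $j\ge1$, the Leibniz rule expresses $\Delta_P(A(I+\psi_s))$ as a sum over $Q\subset P$ of products of translates of $\Delta_QA$ and $\Delta_{P\setminus Q}(I+\psi_s)$. Hence $\Delta_P\chi_s$ solves a system as above, with a translate of $A$, with $G=0$, and with $\pm F$ the sum of the terms with $Q\ne\emptyset$. The claim follows by induction from \eqref{res} and H\"older's inequality. The same expansion bounds $\|\Delta_P(A(I+\psi_s))\|_{S^2_R}$ by $C_\sigma(1+s/R)^\sigma\pi_P(R)$. Now apply Lemma \ref{erg}, \eqref{hyp} and \eqref{bern}.
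\end{proof}

\begin{theorem}\label{cor}
Let $T$ be dyadic, $\Theta=\int_0^T\omega$ and $a(t)=\|\Phi_t\psi_T\|_\infty+\|\Phi_tB_T\|_\infty$. Then
$$\sum_{t\le T}t\,a(t)\le C\Theta,\qquad \|\psi_T\|_{S^2_t}\le C\quad\text{for dyadic }t\in[\Theta,T].$$
\end{theorem}
\begin{proof}
Note that $\sum_{r\le T}r\omega(r)\le2\Theta$.

\emph{Step 1.} The function $u=\chi_{2s}-\chi_s$ solves $\cL_1u+s^{-2m}u=(1-4^{-m})s^{-2m}\chi_{2s}$. Write
$$\chi_{2s}=\Div F+\Phi_s\chi_{2s},\qquad F=\Lambda^{-1}(I-\Phi_s)\psi_{2s}.$$
By \eqref{mult3}, \eqref{res} and \eqref{avg},
$$\|F\|_{S^2_1}\le C\sum_{r\le s}r^{2m}(s/r)^{1/2}\omega(r),\qquad\|\Phi_s\chi_{2s}\|_\infty\le Cs^m\omega(s).$$
Therefore \eqref{res} gives, for $1\le t\le s$,
$$\|\psi_{2s}-\psi_s\|_{S^2_t}\le C(s/t)^{1/2}e_s,\qquad e_s=\sum_{r\le s}(r/s)^{3/2}\omega(r).$$
Set $E(t)=\|\psi_T-\psi_t\|_{S^2_t}$. Summing geometric series, we obtain
\begin{equation}\label{Et}
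\sum_{t\le T}tE(t)\le C\sum_{t\le s\le T}(st)^{1/2}e_s\le C\sum_{s\le T}se_s\le C\sum_{r\le T}r\omega(r)\le C\Theta .
\end{equation}

\emph{Step 2.} We show that $|\widehat A_T-\widehat A|\le C\Theta/T$. Let $S>T$ and
$$\chi^\sharp=(I-\Phi_T)\chi_S=\Lambda^{-1}\Div(I-\Phi_T)\psi_S .$$
In this step all norms are $S^2_S$ norms. By \eqref{avg} and \eqref{mult3},
$$\|\Phi_T\psi_S\|\le C\omega(T)\le C\Theta/T,\qquad\|\chi^\sharp\|\le C\sum_{r\le T}r^m\omega(r)\le CT^{m-1}\Theta .$$
Moreover
$$(\cL_1+T^{-2m})(\chi^\sharp-\chi_T)=-\cL_1\Phi_T\chi_S+T^{-2m}\chi^\sharp-S^{-2m}\chi_S,$$
and $\|\chi_S\|\le CS^m$. So \eqref{res} yields
$$|\widehat A_S-\widehat A_T|\le C\|\psi_S-\psi_T\|\le C\Theta/T+C(T/S)^m .$$
Let $S\to\infty$.

\emph{Step 3.} We have $|\widehat A_t-\widehat A_T|\le CE(t)$. Write $\psi_T=(\psi_T-\psi_t)+\psi_t$ and use \eqref{avg} with $s=R=t$, together with Step 2. This gives
$$a(t)\le C\{E(t)+\omega(t)+\Theta/T\},$$
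and the first assertion follows from \eqref{Et}. Finally, $\|\psi_T\|_{S^2_t}\le\|\psi_t\|_{S^2_t}+E(t)\le C+C\Theta/t$.
\end{proof}

\section{Dual correctors and a dyadic decomposition}\label{S4}

Write $A^\e=A(\cdot/\e)$. The next proposition contains all that we shall use about the coefficients, apart from \eqref{ell}.

\begin{prop}\label{dec}
Fix $r_1\in(0,1)$ and suppose that $4\delta\le r_1$. There are scales $s_j=2^js_0$, $0\le j\le J$, with $\delta\le s_0\le4\delta$ and $s_J\le r_1$, numbers $a_j\ge0$, and functions $X_j$ and $\phi_j=(\phi_j^{\gamma\alpha})_{|\gamma|=|\alpha|=m}$ in $H^m_{\rm loc}(\R^d)$, such that $\phi_j^{\gamma\alpha}=-\phi_j^{\alpha\gamma}$ and
\begin{gather}
\sum_js_ja_j\le C\delta,\qquad\|\nabla^lX_j\|_{S^2_{s_0}}+\|\nabla^l\phi_j\|_{S^2_{s_0}}\le Cs_j^{m-l}a_j\quad(0\le l\le m),\label{dec1}\\
A^\e\Big(I+\sum_j\nabla^mX_j\Big)-\widehat A=\sum_j\Div\phi_j+\mathcal R,\qquad\|\mathcal R\|_{S^2_{s_0}}\le C\delta .\label{dec2}
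\end{gather}
Here $(\Div\phi_j)^\alpha=\sum_\gamma D^\gamma\phi_j^{\gamma\alpha}$, and $C$ may depend on $r_1$. In particular $\sum_ja_j\le C$.
\end{prop}
\begin{proof}
Take dyadic $T\in[1/\e,2/\e)$ and dyadic $t_0\in[\Theta,2\Theta)$, so that $\delta\le\e\Theta\le2\delta$. Put $t_j=2^jt_0$ and $s_j=\e t_j$, and choose $J$ with $r_1/2<s_J\le r_1$. Let $\Pi_0=I-\Phi_{t_0}$ and $a_0=1$. For $j\ge1$ let $\Pi_j=\Phi_{t_{j-1}}-\Phi_{t_j}$ and $a_j=a(t_{j-1})+a(t_j)$. Theorem \ref{cor} gives $\sum s_ja_j\le C\delta$. Define
$$\widetilde X_j=\Pi_j\chi_T=\Lambda^{-1}\Div\Pi_j\psi_T,\qquad\widetilde\phi_j^{\gamma\alpha}=\Lambda^{-1}\Pi_j(D^\gamma B_T^\alpha-D^\alpha B_T^\gamma),$$
and set $X_j=\e^m\widetilde X_j(\cdot/\e)$, $\phi_j=\e^m\widetilde\phi_j(\cdot/\e)$. Lemma \ref{mult} and Theorem \ref{cor} give \eqref{dec1}.

Since $\Div B_T=(-1)^{m+1}T^{-2m}\chi_T$, we have
$$\Div\widetilde\phi_j=\Pi_jB_T+(-1)^mT^{-2m}\Lambda^{-1}\Pi_j\psi_T .$$
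Hence the identity in \eqref{dec2} holds with
$$\mathcal R(\e\,\cdot)=\Phi_{t_J}B_T-A\Phi_{t_J}\psi_T-(-1)^mT^{-2m}\sum_j\Lambda^{-1}\Pi_j\psi_T .$$
The $S^2_{t_0}$ norm of this function is at most $Ca(t_J)+C\sum_j(t_j/T)^{2m}a_j\le C\Theta/t_J\le C\delta$.
\end{proof}

\section{Two estimates in Lipschitz domains}\label{S5}

Let $N$ denote the nontangential maximal function on $\partial\Omega$. For a solution of $\cL_0u=0$ or $\cL_0^*u=0$ in $\Omega$, put
$$[u]=\|u\|_{H^m(\Omega)}+\sum_{l\le m}\|N(\nabla^lu)\|_{L^2(\partial\Omega)}+\|d_\Omega^{1/2}\nabla^{m+1}u\|_{L^2(\Omega)}.$$
Suppose that $\cL_0$ is symmetric. Replacing $\widehat A$ by $(\widehat A+\widehat A^*)/2$ does not change the operator. We may thus use the solvability of the $L^2$ regularity problem \cite{PV,Ve} and the area integral estimate \cite{DKPV}, both proved for real symmetric constant coefficient systems. They state that the solution of $\cL_0u=0$ with Dirichlet data $\dot g$ satisfies
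\begin{equation}\label{reg}
[u]\le C\|\dot g\|_{W\!A^{m,2}(\partial\Omega)}.
\end{equation}
This is our only use of symmetry.

\begin{lemma}\label{split}
If $\cL_0$ is symmetric, then $u_0=u_1+u_2$, where $\cL_0u_2=0$ in $\Omega$ and
$$\|u_1\|_{H^{m+1}(\Omega)}+[u_2]\le C\big\{\|f\|_{H^{-m+1}(\Omega)}+\|\dot g\|_{W\!A^{m,2}(\partial\Omega)}\big\}.$$
\end{lemma}
\begin{proof}
Write $f=\sum_{|\alpha|<m}D^\alpha f_\alpha$ with $f_\alpha\in L^2$, and extend the $f_\alpha$ by zero. Let $u_1$ solve $\cL_0u_1=f$ in a large ball with zero Dirichlet data. Then $u_1\in H^{m+1}(\Omega)$, and its traces lie in $W\!A^{m,2}(\partial\Omega)$. Apply \eqref{reg} to $u_0-u_1$.
\end{proof}

Next let $D=\{x_d>\varphi(x')\}$ with $\varphi$ Lipschitz. We use the coordinates $(x',t)$, $t=x_d-\varphi(x')$, and put
$$\|W\|_*=\Big\|\sup_{|y'-x'|<t}|W(y',t)|\Big\|_{L^2(dx')}+\|t^{1/2}\nabla W\|_{L^2(D)}.$$

\begin{lemma}\label{bil}
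Let $L=\sum_{|\alpha|=2m}L_\alpha D^\alpha$ have constant coefficients, with $L(\xi)$ invertible for $\xi\ne0$. Let $W$ be Lipschitz on $\overline D$ and supported in a compact set $E$, and let $LV=0$ near $E$. Then
$$\int_{\R^{d-1}}\Big|\int_0^\infty W\cdot\partial_dV\,dt\Big|\,dx'\le C\|W\|_*\Sigma,\qquad\Sigma=\sum_{l=1}^{2m+1}\|t^{l-1/2}\nabla^lV\|_{L^2(E)},$$
where $C$ depends only on $L$ and $\|\nabla\varphi\|_\infty$.
\end{lemma}
\begin{proof}
Let $\vartheta\in C_c^\infty(\R^{d-1})$ be even with integral $1$, let $\vartheta_t$ be its $L^1$-normalized dilate, and let $P_tb=\vartheta_t*b$. For $b\in L^\infty(\R^{d-1})$,
$$b-P_tb=t\operatorname{div}_{x'}R_tb,\qquad R_tb=t^{-1}\int_0^t(x'\vartheta)_s*b\,ds .$$
The operators $R_t$ and $t\nabla_{x',t}P_t$ have integrable kernels supported in $|x'|\le Ct$, and symbols $O(\min\{|t\xi|,|t\xi|^{-1}\})$. By Plancherel's theorem, $(|R_tb|^2+|t\nabla P_tb|^2)\,dx'dt/t$ is a Carleson measure. Therefore $\|t^{-1/2}|R_tb|\,W\|_{L^2}\le C\|b\|_\infty\|W\|_*$. Likewise, multiplication by a smooth function of finitely many $P_tb$'s is bounded for $\|\cdot\|_*$.

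For $1\le|\alpha|\le2m$ set $\mathcal J(W,\alpha)=\iint t^{|\alpha|-1}W\cdot D^\alpha V\,dx'dt$. We write $\equiv$ for equality up to $O(\|W\|_*\Sigma)$. Three integrations by parts, each followed by the Cauchy--Schwarz inequality, give the following relations. In (i) and (iii), $1\le|\alpha|<2m$.
\begin{enumerate}
\item[(i)] $\mathcal J(W,\alpha+e_d)\equiv-|\alpha|\mathcal J(W,\alpha)$. Integrate by parts in $t$; the remainder is $-\iint t^{|\alpha|}\partial_tW\cdot D^\alpha V$.
\item[(ii)] $\mathcal J(bW,\alpha)\equiv\mathcal J((P_tb)W,\alpha)$ if $\|b\|_\infty\le C$. The difference is $-\iint t^{|\alpha|}R_tb\cdot\nabla_{x'}(W\cdot D^\alpha V)$. We use the boundedness of $R_tb$ when the derivative falls on $W$, and the Carleson estimate when it falls on $V$.
\item[(iii)] $\mathcal J(W,\alpha+e_i)\equiv-\mathcal J((\partial_i\varphi)W,\alpha+e_d)$ for $i<d$. Indeed, $\partial_i+(\partial_i\varphi)\partial_d$ is the derivative in $x_i$ at fixed $t$, and we move it onto $W$.
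\end{enumerate}
Let $\nu=(-P_t\nabla\varphi,1)$. Repeated use of (iii) and (ii) gives $\mathcal J(W,\alpha)\equiv\mathcal J(\nu^\alpha W,2me_d)$ for $|\alpha|=2m$. Hence
$$0=\sum_\alpha\mathcal J(L_\alpha^TW,\alpha)\equiv\mathcal J(L(\nu)^TW,2me_d).$$
Since $1\le|\nu|\le C$, we may replace $W$ by $(L(\nu)^T)^{-1}W$, and conclude that $\mathcal J(W,2me_d)\equiv0$. By (i), $\mathcal J(W,e_d)\equiv0$. By (ii), $\mathcal J(bW,e_d)\equiv0$ whenever $\|b\|_\infty\le1$. The lemma follows by duality.
\end{proof}

\section{Convergence rates}\label{S6}

Cover $\partial\Omega$ by finitely many balls $B(x_i,r_0)$, $r_0<1$, such that $\Omega$ coincides in $B(x_i,C_1r_0)$ with a rotated Lipschitz graph domain. Here $C_1$ is large in terms of the Lipschitz constant. Let $r_1=r_0/4$. If $4\delta>r_1$, then \eqref{main} follows from the energy estimate, so we assume that $4\delta\le r_1$.

Apply Proposition \ref{dec} to $A$ and to $A^*$, with the same $s_j$ and with the larger of the two values of $a_j$. Objects built from $A^*$ carry a star. Norms without a subscript are $L^2(\Omega)$ norms, and
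$$\|U\|_Y=\sup_{s>0}s^{-1/2}\|U\|_{L^2(\Omega_s)},\qquad a_\e(u,v)=\int_\Omega A^\e\nabla^mu\cdot\nabla^mv,\qquad a_0(u,v)=\int_\Omega\widehat A\nabla^mu\cdot\nabla^mv .$$

Choose $\eta_j\in C_c^\infty(\Omega)$ with $\eta_j=1$ outside $\Omega_{2s_j}$ and $|\nabla^l\eta_j|\le Cs_j^{-l}$. Let $0\le\zeta\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$. For $U\in L^2(\Omega)$ define
$$S_jU(x)=\frac{\int_\Omega\zeta((x-y)/s_j)U(y)\,dy}{\int_\Omega\zeta((x-y)/s_j)\,dy},\qquad\widetilde U=S_0U,\qquad KU=\sum_jX_j\,\eta_j\,S_jU\in H^m_0(\Omega).$$
Finally, put
$$\mathbf c=I+\sum_j\nabla^m(X_j\eta_j),\qquad\mathbf b=\sum_j\Big\{A^\e\nabla^m\big(X_j(\eta_j-1)\big)-\Div\big(\phi_j(\eta_j-1)\big)\Big\}.$$
By \eqref{dec1}, $\|\mathbf c\|_{S^2_{s_0}}\le C$. The $j$-th term of $\mathbf b$ vanishes in $\Omega\setminus\Omega_{2s_j}$, and its $S^2_{s_0}$ norm is at most $Ca_j$.

\begin{lemma}\label{exp}
There are linear operators $\mathcal G,\mathcal E$ such that for $u,z\in H^m(\Omega)$ and $U=\nabla^mu$,
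\begin{equation}\label{ident}
\nabla^m(u+KU)=\mathbf c\,\widetilde U+\mathcal GU,\qquad a_\e(u+KU,z)-a_0(u,z)=\int_\Omega(\mathbf b\,\widetilde U+\mathcal EU)\cdot\nabla^mz .
\end{equation}
For every $U\in L^2(\Omega)$,
\begin{gather}
\|\mathcal GU\|+\|\mathcal EU\|\le C\min\{\|U\|,\delta\|U\|_{H^1}\},\qquad\|KU\|_{H^{m-1}}\le C\delta\|U\|,\label{GE}\\
\|\mathbf c\,\widetilde U\|\le C\|U\|,\qquad\|\mathbf b\,\widetilde U\|\le C\min\{\|U\|,\delta^{1/2}\|U\|_Y\}.\label{bU}
\end{gather}
\end{lemma}
\begin{proof}
The operator $S_j$ preserves constants. Its kernel $k_j$ satisfies $|\nabla_x^lk_j(x,y)|\le Cs_j^{-d-l}1_{|x-y|<s_j}$. Also
$$\iint_{x,y\in\Omega,\ |x-y|<2s}|U(x)-U(y)|^2\le Cs^{d+2}\|U\|_{H^1}^2 .$$
By Fubini's theorem, if $\|h\|_{S^2_{s_0}}\le1$, then
\begin{gather*}
\|h\nabla^lS_jU\|\le Cs_j^{-l}\|U\|\quad(l\ge0),\qquad\|h\nabla^lS_jU\|\le Cs_j^{1-l}\|U\|_{H^1}\quad(l\ge1),\\
\|h(S_jU-S_{j-1}U)\|\le Cs_j\|U\|_{H^1},\qquad\|U-\widetilde U\|\le Cs_0\|U\|_{H^1}.
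\end{gather*}
Summing the third estimate gives $\|h(S_jU-\widetilde U)\|\le Cs_j\|U\|_{H^1}$. Set
$$E_j=\nabla^m(X_j\eta_jS_jU)-\nabla^m(X_j\eta_j)\widetilde U,\qquad E_j'=\Div(\phi_j\eta_jS_jU)-\Div(\phi_j\eta_j)\widetilde U .$$
The Leibniz rule and \eqref{dec1} give
$$\|E_j\|+\|E_j'\|\le Ca_j\min\{\|U\|,s_j\|U\|_{H^1}\},\qquad\|X_j\eta_jS_jU\|_{H^{m-1}}\le Cs_ja_j\|U\|.$$
Define
$$\mathcal GU=U-\widetilde U+\sum_jE_j,\qquad\mathcal EU=\mathcal R\widetilde U+(A^\e-\widehat A)(U-\widetilde U)+\sum_j(A^\e E_j-E_j').$$
Then \eqref{GE} and the first identity in \eqref{ident} hold. By \eqref{dec2},
$$A^\e(U+\nabla^mKU)-\widehat AU=\mathbf b\,\widetilde U+\mathcal EU+\sum_j\Div(\phi_j\eta_jS_jU).$$
The last sum is orthogonal to $\nabla^mz$, because $\phi_j$ is skew-symmetric and $\eta_j$ has compact support. This proves the second identity. Finally, $\|\mathbf b\,\widetilde U\|\le C\sum_ja_j\|U\|_{L^2(\Omega_{3s_j})}$ and $\sum_ja_js_j^{1/2}\le C\delta^{1/2}$, which gives \eqref{bU}.
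\end{proof}

For $u,v\in H^m(\Omega)$, with $U=\nabla^mu$ and $V=\nabla^mv$, define the bounded bilinear forms
\begin{gather*}
\mathcal Q(u,v)=a_\e(u+KU,v+K^*V)-a_0(u,v)-\int_\Omega\mathbf b\,\widetilde U\cdot\mathcal G^*V-\int_\Omega\mathcal GU\cdot\mathbf b^*\widetilde V,\\
\mathcal B_1(U,V)=\int_\Omega\mathbf b\,\widetilde U\cdot\mathbf c^*\widetilde V,\qquad\mathcal B_2(U,V)=\int_\Omega\mathbf c\,\widetilde U\cdot\mathbf b^*\widetilde V .
\end{gather*}

\begin{lemma}\label{onesided}
We have $|\mathcal B_i(U,V)|\le C\delta\|U\|_Y\|V\|_Y$ for $i=1,2$, and
$$|\mathcal Q(u,v)-\mathcal B_1(U,V)|\le C\delta\|U\|_{H^1}\|V\|,\qquad|\mathcal Q(u,v)-\mathcal B_2(U,V)|\le C\delta\|U\|\,\|V\|_{H^1}.$$
\end{lemma}
\begin{proof}
First, $|\mathcal B_i(U,V)|\le C\sum_ja_j\|U\|_{L^2(\Omega_{3s_j})}\|V\|_{L^2(\Omega_{3s_j})}$, which gives the first bound. Next take $z=v+K^*V$ in \eqref{ident} and use $\nabla^mz=\mathbf c^*\widetilde V+\mathcal G^*V$. We get
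$$\mathcal Q(u,v)-\mathcal B_1(U,V)=\int_\Omega\mathcal EU\cdot\nabla^mz+a_0(u,K^*V)-\int_\Omega\mathcal GU\cdot\mathbf b^*\widetilde V .$$
One integration by parts gives $|a_0(u,K^*V)|\le C\|U\|_{H^1}\|K^*V\|_{H^{m-1}}$. By \eqref{GE} and \eqref{bU}, all three terms are at most $C\delta\|U\|_{H^1}\|V\|$. The last estimate follows by exchanging $A$ and $A^*$.
\end{proof}

The next lemma is the step that removes the logarithm.

\begin{lemma}\label{para}
If $\cL_0u=0$ and $\cL_0^*v=0$ in $\Omega$, then $|\mathcal Q(u,v)|\le C\delta[u][v]$.
\end{lemma}
\begin{proof}
Assume that $[u]=[v]=1$. Take a partition of unity $\zeta_0+\sum_i\zeta_i=1$ on $\overline\Omega$, with $\zeta_0\in C_c^\infty(\Omega)$ and $\zeta_i\in C_c^\infty(B(x_i,r_0))$. Since $\|\zeta_0u\|_{H^{m+1}}\le C$, Lemma \ref{onesided} gives $|\mathcal Q(\zeta_0u,v)|\le C\delta$.

Let $\zeta_i'\in C_c^\infty(B(x_i,3r_0))$ equal $1$ on $B(x_i,2r_0)$. All our operators enlarge supports by at most $s_J\le r_0/4$. Hence $\mathcal Q(\zeta_iu,v)=\mathcal Q(w,z)$, where $w=\zeta_iu$ and $z=\zeta_i'v$. We work in the corresponding graph domain $D=\{x_d>\varphi(x')\}$, and now write $U=\nabla^mw$, $V=\nabla^mz$.

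For $r>0$ let $w^r=w(\cdot+re_d)|_D$, and similarly for $z,U,V$. These functions are supported in the coordinate patch, are smooth on $\overline D$, and vanish for large $r$. Moreover, $w^r\to w$ and $z^r\to z$ in $H^m$ as $r\to0$. For $r_*>0$,
$$\mathcal Q(w^{r_*},z^{r_*})=-\int_{r_*}^\infty\big\{\mathcal Q(w^r,\partial_dz^r)+\mathcal Q(\partial_dw^r,z^r)\big\}\,dr .$$
Using Lemma \ref{onesided}, replace the first term by $\mathcal B_1(U^r,\partial_dV^r)$ and the second by $\mathcal B_2(\partial_dU^r,V^r)$. The total error is at most
$$C\delta\int_0^\infty\|U^r\|_{H^1}\|V^r\|_{H^1}\,dr\le C\delta,$$
because $\int_0^\infty\|U^r\|_{H^1}^2\,dr\le C\int_\Omega d_\Omega(|U|^2+|\nabla U|^2)\le C$, and likewise for $V$. By symmetry it remains to bound $\mathcal I=\int_{r_*}^\infty\mathcal B_1(U^r,\partial_dV^r)\,dr$ by $C\delta$.

The form $\mathcal B_1$ has a kernel on $\Omega\times\Omega$ that is bounded by $Cs_0^{-d}1_{|x-y|\le2s_0}\sum_ja_j1_{\Omega_{3s_j}}(x)$. Put $y=x+h$. The set $D\cap(D-h)$ is the domain above a graph $\varphi_h\ge\varphi$ with the same Lipschitz bound as $\varphi$. Its points in the patch that belong to $\Omega_{3s_j}$ lie at height at most $Cs_j$ above $\varphi_h$. Therefore
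$$|\mathcal I|\le C\sum_js_ja_j\ \sup_{|h|\le2s_0,\ \ell>0}\int_{\R^{d-1}}\Big|\int_{\varphi_h(x')+\ell}^\infty U(x)\otimes\partial_dV(x+h)\,dx_d\Big|\,dx'.$$

Now $V$ is a combination of the $D^\alpha v$, $|\alpha|\le m$, with coefficients in $C_c^\infty(B(x_i,3r_0))$. If $\partial_d$ falls on a coefficient, the contribution to the integral is at most $C\|U\|\,\|v\|_{H^m}\le C$. The other terms have the form $W\cdot\partial_d(D^\alpha v)(\cdot+h)$, where $W$ is an entry of $U$ times a smooth cut-off.

To these we apply Lemma \ref{bil}, with $L=\cL_0^*$, above the graph $\varphi_h+\ell$. On the support of $W$, the height $t$ above this graph satisfies $t\le C\min\{d_\Omega(x),d_\Omega(x+h)\}$. Hence $\|W\|_*\le C[u]$. Interior estimates for $\cL_0^*$ give $\Sigma\le C\|d_\Omega^{1/2}\nabla D^\alpha v\|\le C[v]$. Thus $|\mathcal I|\le C\sum_js_ja_j\le C\delta$, and we let $r_*\to0$.
\end{proof}

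\begin{proof}[Proof of Theorem \ref{T1}]
Normalize the quantity in braces in \eqref{main} to be $1$, and let $\|F\|_{H^{-m+1}(\Omega)}=1$. Let $v_\e,v_0\in H^m_0(\Omega)$ solve $\cL_\e^*v_\e=\cL_0^*v_0=F$. By Lemma \ref{split}, $u_0=u_1+u_2$ and $v_0=v_1+v_2$. Put $U=\nabla^mu_0$ and $V=\nabla^mv_0$. Then
$$\|U\|_Y+\|U\|+\|d_\Omega^{1/2}\nabla U\|\le C .$$
Localize $U$ as above and write $U=(U-U^\delta)+U^\delta$ in each patch, where $U^\delta$ is the vertical translate. Since $\|\nabla U^r\|\le Cr^{-1/2}$, this splits $U$ into a part with $L^2$ norm $O(\delta^{1/2})$ and a part with $H^1$ norm $O(\delta^{-1/2})$. The same applies to $V$. By \eqref{GE} and \eqref{bU},
\begin{equation}\label{half}
\|\mathcal GU\|+\|\mathcal EU\|+\|\mathbf b\,\widetilde U\|+\|\mathcal G^*V\|+\|\mathcal E^*V\|+\|\mathbf b^*\widetilde V\|\le C\delta^{1/2}.
\end{equation}
Let $w=u_0+KU$ and $z=v_0+K^*V$. Since $a_\e(u_\e,\cdot)=a_0(u_0,\cdot)$ on $H^m_0$, it follows from \eqref{ident}, \eqref{half} and coercivity that
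\begin{equation}\label{energy}
\|u_\e-w\|_{H^m}+\|v_\e-z\|_{H^m}\le C\delta^{1/2}.
\end{equation}
Now $\langle F,u_\e-w\rangle=a_\e(u_\e-w,v_\e)$ and $a_\e(u_\e,z)=a_0(u_0,v_0)+\langle f,K^*V\rangle$. Hence
$$\langle F,u_\e-u_0\rangle=\langle F,KU\rangle+\langle f,K^*V\rangle+a_\e(u_\e-w,v_\e-z)-\{a_\e(w,z)-a_0(u_0,v_0)\}.$$
By \eqref{GE}, \eqref{half} and \eqref{energy}, the right side equals $-\mathcal Q(u_0,v_0)+O(\delta)$. Finally,
$$\mathcal Q(u_0,v_0)=\mathcal Q(u_1,v_0)+\mathcal Q(u_2,v_1)+\mathcal Q(u_2,v_2).$$
The first two terms are $O(\delta)$ by Lemma \ref{onesided}, and the third is $O(\delta)$ by Lemma \ref{para}. Taking the supremum over $F$ proves \eqref{main}.
\end{proof}

\begin{remark}\label{R}
Drop the symmetry assumption and suppose that $u_0\in H^{m+1}(\Omega)$. The first half of \eqref{energy} still holds, so the rate is $O(\delta^{1/2})$ in every Lipschitz domain. If $\Omega$ is $C^{m,1}$, then $v_0\in H^{m+1}(\Omega)$. The proof then applies with $u_2=v_2=0$ and gives the rate $O(\delta)$.
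\end{remark}

\section{Sharpness of the rate}\label{S7}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $c_j=\frac14\{\omega(2^j)-\omega(2^{j+1})\}$ and
$$b(y)=\sum_{j\ge0}c_j\big\{\cos(2\pi y/2^j)+\sin(2\pi y/2^j)\big\},\qquad\text{so that }|b|\le\tfrac12 .$$
Let $A$ be diagonal, with $A^{\alpha\alpha}=1/(1+b(y_1))$ for $\alpha=me_1$ and $A^{\alpha\alpha}=1$ otherwise. The corrector field has the single nonzero entry $b(y_1)$, and $\widehat A=I$.

If $2^i\le L<2^{i+1}$ and $y\in\R$, choose $z\in[0,2^i]$ congruent to $y$ modulo $2^i$. Then $|\Delta_{yz}b|\le4\sum_{j>i}c_j\le\omega(L)$. Since $\pi_P(R)\le C\|\Delta_{y_1z_1}A\|_\infty$, condition \eqref{hyp} holds for every $k$. Moreover, $\omega(t)$ lies between $4\sum_{2^j>t}c_j$ and $4\sum_{2^{j+1}>t}c_j$. Hence $\delta$ is comparable to $\sum_jc_j\min\{1,\e2^j\}$.

Write $b_\e=b(\cdot/\e)$ and $G(x)=(1-2x)_+$. For $\lambda>0$,
$$\int_0^1G(x)(\cos\lambda x+\sin\lambda x)\,dx=\frac{2-2\cos(\lambda/2)}{\lambda^2}+\frac{\lambda-2\sin(\lambda/2)}{\lambda^2}\ge c\min\{1,1/\lambda\}.$$
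Thus $\int_0^1b_\e G\ge c\delta$. On the other hand, $|\int_0^1b_\e h|\le C\delta\|h\|_{W^{1,\infty}}$ for every Lipschitz $h$.

Take $u_0=u_0(x_1)$ with $u_0^{(m)}=G$, and the corresponding data. Let $\mathcal P$ be the space of polynomials of degree less than $m$. Fix $V\in C^\infty[0,1]$ orthogonal to $\mathcal P$, with $V=1$ on $[0,1/2]$. There is $p\in\mathcal P$ such that $(1+b_\e)(V+p)$ is orthogonal to $\mathcal P$, and its coefficients are $O(\delta)$. Let $z\in H^m_0(0,1)$ satisfy $z^{(m)}=(1+b_\e)(V+p)$. Fix $\zeta\in C_c^\infty((0,1)^{d-1})$ with integral $1$.

Test the equations with $z(x_1)\zeta(x_2,\dots,x_d)$. With $w=u_\e-u_0\in H^m_0(\Omega)$, we find
$$\int_0^1b_\e G(V+p)=\int_\Omega\zeta\,(V+p)\,\partial_1^mw+\sum_{\alpha\ne me_1}\int_\Omega D^\alpha w\,D^\alpha(z\zeta).$$
The left side is at least $c\delta-C\delta^2$. On the right, integrate by parts once, in $x_1$ in the first term and in another variable in each remaining term. This bounds the right side by $C\|w\|_{H^{m-1}}$. Since $\delta\to0$, the theorem follows.
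\end{proof}

\section{Non-symmetric systems}\label{S8}

We work in the plane with a scalar equation with complex coefficients, regarded as a real system with $n=2$. Constant coefficient systems of this kind were studied in nonsmooth planar domains by Verchota and Vogel \cite{VV}. The facts about quasiconformal maps used below can be found in \cite{AIM}.

Let $|\tau|=1$, and let $\varphi:\R\to\R$ satisfy $\|\varphi'\|_\infty\le p<1$. The maps $Z_\pm(x+it)=x+it\pm\tau\varphi(x)$ are bi-Lipschitz homeomorphisms of $\mathbb C$. Put $G_\pm=Z_\pm(\{\pm t>0\})$. Let $F=F_{\tau,\varphi}$ be the quasiconformal homeomorphism of $\mathbb C$ that fixes $0$ and $1$ and has, in $\{\pm t>0\}$, the same Beltrami coefficient as $Z_\pm$, namely $\pm\tau\varphi'/(2\pm\tau\varphi')$. Then
$$F=f_\pm\circ Z_\pm\quad\text{in }\{\pm t\ge0\},\qquad f_\pm\text{ conformal in }G_\pm .$$
The map $F$ is quasisymmetric. On bounded sets it is bounded in $C^\alpha$ and in $W^{1,q}$, for some $\alpha\in(0,1)$ and $q>2$. All constants depend only on $p$ and the set. We decrease $\alpha$ when necessary.

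\begin{lemma}\label{stab}
Let $\varphi,\widetilde\varphi$ be as above. Suppose that they agree outside $[-1,2]$ and that $|\varphi-\widetilde\varphi|\le\ell\le1$. Then $|F_{\tau,\varphi}-F_{\tau,\widetilde\varphi}|\le C\ell^\alpha$ on $[-1,2]$.
\end{lemma}
\begin{proof}
For $M$ large in terms of $p$, each of the maps
$$x+it\mapsto x+it\pm\tau\Big\{\varphi(x)+(\widetilde\varphi-\varphi)(x)\big(1-|t|/(M\ell)\big)_+\Big\}$$
is the identity plus a uniform contraction. It sends $\{\pm t>0\}$ onto the domain $\widetilde G_\pm$ associated with $\widetilde\varphi$. Composing with $\widetilde f_\pm$, we obtain a uniformly quasiconformal map $H$ of $\mathbb C$ that equals $F_{\tau,\widetilde\varphi}$ on $\R$. Its Beltrami coefficient is that of $F_{\tau,\varphi}$ outside $[-1,2]\times[-M\ell,M\ell]$.

Thus $\Psi=H\circ F_{\tau,\varphi}^{-1}$ fixes $0$ and $1$, and is conformal outside a bounded set of area $O(\ell^{1-2/q})$. The principal solution with the same coefficient $\mu_\Psi$ differs from the identity by $O(\|\mu_\Psi\|_{L^q})$, if $q>2$ is close to $2$. Hence $|\Psi(z)-z|\le C\ell^\alpha$ on bounded sets.
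\end{proof}

Bishop \cite{Bi} constructed a quasicircle of Hausdorff dimension greater than $1$ on which the harmonic measures of the two sides are comparable. Equivalently, its welding homeomorphism is bi-Lipschitz.

\begin{lemma}\label{grow}
There are $\tau=e^{i\beta}$ with $0<\beta<\pi/2$, a function $\varphi$ with $\varphi(0)=0$ and $\|\varphi'\|_\infty<1$, and $\kappa_0>0$, such that $F=F_{\tau,\varphi}$ satisfies
$$\sum_{i=1}^N\Big|F\Big(\frac iN\Big)-F\Big(\frac{i-1}N\Big)\Big|\ge cN^{\kappa_0}\quad\text{for all }N\ge1 .$$
\end{lemma}
\begin{proof}
Send a point of Bishop's curve to $\infty$ by a M\"obius map. Let $g_\pm$ map the upper and lower half-planes conformally onto the two sides, fixing $\infty$. Then $h=g_-^{-1}\circ g_+$ is an increasing bi-Lipschitz map of $\R$. Define $\varphi$ by $x-\varphi(x)=h(x+\varphi(x))$. Then $\varphi'=(1-h')/(1+h')$, so $\|\varphi'\|_\infty<1$.

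For $\tau=1$, the maps $g_\pm\circ Z_\pm$ agree on $\R$, and together they give $F_{1,\varphi}$ up to an affine map. After translating and dilating the graph, we may assume that $\varphi(0)=0$ and $\dim F_{1,\varphi}([0,1])>1$. The map $F_{\tau,\varphi}\circ F_{1,\varphi}^{-1}$ is $K$-quasiconformal with $K\to1$ as $\tau\to1$, and its inverse is locally $1/K$-H\"older continuous. So $\dim F_{\tau,\varphi}([0,1])>s>1$ for some $s$, if $\beta>0$ is small.

Let $d_i$ be the diameter of $F([(i-1)/N,i/N])$. Then $\sum d_i^s\ge c$ and $d_i\le CN^{-\alpha}$, so $\sum d_i\ge cN^{\alpha(s-1)}$. By quasisymmetry, $d_i$ is comparable to the $i$-th increment.
\end{proof}

Fix this $\tau$ and put $A_0=\operatorname{diag}(-i\tau,i\bar\tau)$. Then $\operatorname{Re}A_0\xi\cdot\bar\xi=|\xi|^2\sin\beta$ for $\xi\in\mathbb C^2$. We denote points of $\R^2$ by $(x,y)$.

\begin{lemma}\label{reson}
There are $\kappa_1,c,C>0$ such that the following holds for arbitrarily large $\xi$. There are a $1$-Lipschitz function $\varphi_2$ on $\R$, supported in $[-5,5]$, and $W\in H^1_0(D)$, where $D=\{y>\varphi_2(x)\}$, supported in $[-1,2]\times[-4,4]$, such that
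$$\|W\|_{L^2(D)}+\|\operatorname{div}(A_0\nabla W)\|_{L^2(D)}\le C,\qquad\Big|\int_De^{i\xi y}\partial_yW\Big|\ge c\,\xi^{\kappa_1-1}.$$
\end{lemma}
\begin{proof}
\emph{Step 1: a polygon.} Take $\varphi$ from Lemma \ref{grow} and fix $\|\varphi'\|_\infty<p_1<p<1$. Let $N$ be large, $\ell=N^{-k_1}$ and $\xi=\ell^{-k_2}$, where $k_1,k_2$ are integers with $k_1\alpha\ge1$ and $k_2\alpha\ge1$. In particular $k_2\ge2$.

Divide $[-1,2]$ into intervals of length $\ell$. On each of them replace the graph of $\varphi$ by three consecutive segments of slopes $p_1,0,-p_1$, keeping the endpoints. This can be done with all three horizontal lengths at least $c\ell$. Call the new function $\varphi_1$, and let $F_1=F_{\tau,\varphi_1}$.

By Lemma \ref{stab}, the estimate of Lemma \ref{grow} holds for $F_1$, for our $N$, with a smaller $c$. Let $I=[a_I,b_I]$ range over the projections of the horizontal segments. The triangle inequality and quasisymmetry give
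\begin{equation}\label{plateau}
\sum_{I\subset[0,1]}|F_1(b_I)-F_1(a_I)|\ge cN^{\kappa_0}.
\end{equation}

\emph{Step 2: tuning the heights.} Fix $\zeta_1\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. Put
$$\gamma_I(F)=\int_I\zeta_1\,dF=\zeta_1F\big|_{a_I}^{b_I}-\int_I\zeta_1'F .$$
Move each horizontal segment vertically by at most $2\pi/\xi$, to a height $h_I$ with $e^{i\xi h_I}\gamma_I(F_1)\ge0$, and adjust its two neighbours. Call the result $\varphi_2$, and let $F=F_{\tau,\varphi_2}$. For large $N$ the oblique slopes have modulus in $[p_1/2,p]$. By Lemma \ref{stab}, $|\gamma_I(F)-\gamma_I(F_1)|\le C\xi^{-\alpha}$.

Let $J$ be the projection of any segment, and let $r(x)$ be the distance from $x\in J$ to the ends of $J$. On $J$ we have $F=f_\pm(x\pm\tau\varphi_2(x))$, with affine arguments. Extend these arguments complex-affinely. The two formulas then define holomorphic functions on the upper and lower halves of the disc $|z-x|<c\,r(x)$. By Morera's theorem, $F|_J$ extends holomorphically to this disc. H\"older continuity and Cauchy's estimates give
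$$|F'|\le Cr^{\alpha-1},\qquad|F''|\le Cr^{\alpha-2}\quad\text{on }J.$$
In particular $F$ is absolutely continuous on $[-1,2]$. If the segment is oblique, estimate directly where $r<1/\xi$ and integrate by parts elsewhere. This gives $|\int_J\zeta_1e^{i\xi\varphi_2}\,dF|\le C\xi^{-\alpha}$.

There are $O(1/\ell)$ segments, and $\xi^{-\alpha}\le\ell$. So \eqref{plateau} implies
\begin{equation}\label{big}
\Big|\int\zeta_1e^{i\xi\varphi_2}\,dF\Big|\ge cN^{\kappa_0}-C\ge c\,\xi^{\kappa_1},\qquad\kappa_1=\kappa_0/(k_1k_2).
\end{equation}

\emph{Step 3: the solution.} The real-linear maps $(x,y)\mapsto x\pm\tau y$ send $D$ onto $G_\pm$, since the first preserves orientation and the second reverses it. Set
$$v=f_+(x+\tau y)-f_-(x-\tau y),\qquad v^*=f_+(x+\tau y)+f_-(x-\tau y).$$
These functions are bounded in $H^1$ on bounded subsets of $D$, uniformly in $N$. On $\partial D$ we have $v=0$ and $v^*=2F(x)$. A direct computation gives $A_0\nabla v=i(-\partial_yv^*,\partial_xv^*)$. Hence $\operatorname{div}(A_0\nabla v)=0$ in $D$. By Stokes' theorem, for $g\in C_c^\infty((-1,2)\times\R)$,
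$$\int_DA_0\nabla v\cdot\nabla g=-2i\int g(x,\varphi_2(x))\,dF(x).$$
Let $W=\zeta_1(x)\zeta_2(y)v$, where $\zeta_2\in C_c^\infty(-4,4)$ equals $1$ on $[-3,3]$. Then $W$ and $\operatorname{div}(A_0\nabla W)$ are bounded in $L^2(D)$. Taking $g=\zeta_1\zeta_2e^{i\xi y}$, we obtain
$$-\bar\tau\xi\int_De^{i\xi y}\partial_yW=\int_DA_0\nabla W\cdot\nabla e^{i\xi y}=-2i\int\zeta_1e^{i\xi\varphi_2}\,dF-\int_De^{i\xi y}\operatorname{div}(A_0\nabla W).$$
The lower bound now follows from \eqref{big}. Finally, modify $\varphi_2$ outside $[-1,2]$ so that it is $1$-Lipschitz and supported in $[-5,5]$. This does not affect $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $d=2$ and $\lambda_j=2^{-j}$, $j\ge1$. For each $j$ apply Lemma \ref{reson} with a frequency $\xi_j$ to be chosen. Dilate the graph and the function $W$ by $\lambda_j$, and translate them by $(20\lambda_j,0)$. Call the resulting function $W_j$. The new graphs have disjoint supports, so their sum $\varphi_*$ is $1$-Lipschitz. Let
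$$\Omega=\{|x|<20,\ \varphi_*(x)<y<20\},\qquad\e_j=\lambda_j/\xi_j,\qquad h_j=\lambda_j\operatorname{div}(A_0\nabla W_j).$$
Then $W_j\in H^1_0(\Omega)$ and $\|h_j\|_{L^2(\Omega)}\le C$. If $\xi_j$ is large enough,
\begin{equation}\label{first}
\lambda_j\Big|\int_\Omega e^{iy/\e_j}\partial_yW_j\Big|\ge c\lambda_j^2\xi_j^{\kappa_1-1}\ge\e_j^{1-\kappa_1/2}.
\end{equation}

For $\eta\in\mathbb C$ with $|\eta|<2r:=\sin\beta$, consider the elliptic, analytic, periodic matrix
$$A_\eta(x,y)=A_0+\eta e^{iy}e_2\otimes e_2 .$$
Let $u_{\e,\eta}$ solve the corresponding problem \eqref{DP} with $f=0$ and boundary values $y$. For every $\eta$ the homogenized solution is $u_0=y$. The functions
$$H_j(\eta)=\int_\Omega(u_{\e_j,\eta}-y)\,h_j$$
are holomorphic, vanish at $\eta=0$, and satisfy $|H_j|\le C_2$ for $|\eta|\le r$. Differentiating the equation in $\eta$ and testing with $W_j$ shows that $|H_j'(0)|$ equals the left side of \eqref{first}.

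By subharmonicity, the mean of $\log|H_j|$ over $|\eta|=r$ is at least $\log(r|H_j'(0)|)$. Hence the nonnegative functions
$$g_j(\eta)=\frac{\log(C_2/|H_j(\eta)|)}{\log(1/\e_j)}$$
have mean at most $1-\kappa_1/2+o(1)$ on this circle. By Fatou's lemma there is $\eta$ with $|\eta|=r$ and $\liminf_jg_j(\eta)\le1-\kappa_1/2$. For this $\eta$ and infinitely many $j$,
$$\|u_{\e_j,\eta}-u_0\|_{L^2(\Omega)}\ge c|H_j(\eta)|\ge c\,\e_j^{1-\kappa_1/3}.$$
This proves the theorem for $d=2$, with $\kappa=\kappa_1/4$.

For $d>2$, repeat the argument in $\Omega\times(0,1)^{d-2}$ with the matrix $A_\eta\oplus I$. In place of $W_j$ use its product with a fixed function in $C_c^\infty((0,1)^{d-2})$ of integral $1$.
\end{proof}

\end{document}
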